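\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\kl}{\underline\kappa}
\newcommand{\ku}{\overline\kappa}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp conditions for the convergence of the solutions of a nonlocal ordinary differential equation with mass conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We study the equation $u_t=f(u)-\langle f(u)\rangle$. Hilhorst, Matano, Nguyen and Weber proved that its solutions converge to steady states when $f$ is bistable and the level sets of the initial function have measure zero. We examine how far each hypothesis can be relaxed. Among nonlinearities with nondegenerate critical points, their result extends to all those with distinct critical values and to all those with three stable branches, but it fails for one with four stable branches. For bistable $f$, we give a necessary and sufficient condition for all solutions of a given mass to converge. We also show that level sets of positive measure do not prevent convergence under a one-sided logarithmic integrability condition, whose exponent is optimal.

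\section{Introduction}

\subsection{Motivation}

Let $\Omega\subset\R^N$ be a bounded open set, and write $\langle w\rangle:=|\Omega|^{-1}\int_\Omega w\,dx$. We are concerned with the problem
\[
(P)\ \ \left\{
\begin{array}{ll}
u_t=f(u)-\langle f(u)\rangle\quad & x\in\Omega,\ t>0,\\[4pt]
u(x,0)=u_0(x) & x\in\Omega,
\end{array}\right.
\]
where $u_0\in L^\infty(\Omega)$. The mean $\bar u:=\langle u_0\rangle$ is conserved, and $(P)$ is formally the gradient flow of $-\int_\Omega F(u)$, with $F'=f$, under this constraint. The equation is the diffusionless limit of the mass-conserving Allen--Cahn equation of Rubinstein and Sternberg \cite{RS}. It also describes the quasistatic motion of a viscoelastic bar \cite{BS}.

Bounded orbits are relatively compact in $L^1(\Omega)$ and their limit points are stationary \cite{BS,HMNW}. Since the stationary solutions form continua, this does not imply that the solution \emph{converges}, by which we mean that $u(t)$ has a limit in $L^1(\Omega)$ as $t\to\infty$. Three kinds of sufficient conditions are known.

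The first is the nondegeneracy condition of Andrews and Ball \cite{AB}, which forbids constant linear combinations of the branches of $f^{-1}$; see also \cite{NP}. Ball and \c{S}eng\"ul \cite{BS} weakened it, and obtained convergence for $f(u)=u-u^3$ when $\bar u\ne0$. The second, due to Pego \cite{P}, is that $u_0$ takes finitely many values. The third is that of Hilhorst, Matano, Nguyen and Weber \cite[Theorem 1.6]{HMNW}: $f$ is bistable and
\begin{itemize}
\item[$\bf(H)$] $|\{x\in\Omega:u_0(x)=s\}|=0$ for every $s\in\R$.
\end{itemize}
Some condition is needed. Park and Pego \cite{PP} constructed non-convergent solutions for a piecewise linear bistable $f$ and for the cubic. For the cubic they also showed that non-convergence requires $\bar u=0$ and a value $s_0$ for which the sets $\{u_0<s_0\}$, $\{u_0=s_0\}$ and $\{u_0>s_0\}$ have equal measure \cite[Proposition 1]{PP}.

These results leave two questions. Does $\bf(H)$ imply convergence when $f$ is multi-stable? When $f$ is bistable, for which $f$ and which level sets can convergence fail? We address both.

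\subsection{Main results}

The bistability assumptions of \cite{HMNW} are the following.
\begin{itemize}
\item[$\bf(F_1)$] $f\in C^1(\R)$ and, for some $m<M$, we have $f'>0$ on $(m,M)$ and $f'<0$ outside $[m,M]$.
\item[$\bf(F_2)$] There are $s_*<m$ and $s^*>M$ with $f(s_*)=f(M)$ and $f(s^*)=f(m)$.
\end{itemize}
Call an interval $[\alpha,\beta]$ \emph{invariant} if $f(\alpha)\ge f\ge f(\beta)$ on it. Call a critical point of $f$ \emph{intermediate} if its value lies strictly between two other critical values. Our multi-stable assumptions are these.
\begin{itemize}
\item[$\bf(F_3)$] $f\in C^1(\R)$, its critical points are isolated, and every bounded set lies in an invariant interval.
\item[$\bf(F_4)$] Near each intermediate critical point, $f$ is concave or convex. No two intermediate local maxima have the same value, and no two intermediate local minima have the same value.
\end{itemize}
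Bistable functions and $f(s)=\sin s$ satisfy $\bf(F_3)$ and have no intermediate critical point. A $C^2$ function whose critical points are nondegenerate and have distinct values satisfies $\bf(F_4)$.

\begin{theorem}\label{thm:multi}
Assume $\bf(F_3)$, $\bf(F_4)$ and $\bf(H)$. Then the solution of $(P)$ converges, a.e.\ and in $L^p(\Omega)$ for all $p<\infty$, to a stationary step function $\varphi$ with $f'(\varphi)\le0$ a.e.
\end{theorem}

We say that $f$ is \emph{$n$-stable} if it is $C^2$, satisfies $\bf(F_3)$, and has exactly $2n-2$ critical points, all nondegenerate. It then has $n$ decreasing branches. If the two local maxima of a $3$-stable function have the same value, this is its largest critical value, so neither is intermediate. The minima behave in the same way. Hence $\bf(F_4)$ is automatic for $n\le3$.

\begin{corollary}\label{cor:three}
If $f$ is $n$-stable with $n\le3$, then $\bf(H)$ implies convergence.
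\end{corollary}

The next theorem shows that the bound $n\le3$ is optimal, and that a single coincidence of critical values can invalidate Theorem \ref{thm:multi}.

\begin{theorem}\label{thm:counter}
There exist a $4$-stable $f\in C^\infty(\R)$ and $u_0\in L^\infty(\Omega)$ satisfying $\bf(H)$ such that the solution of $(P)$ does not converge. The critical values of $f$ are distinct except for two local maxima, and the distribution of $u_0$ is absolutely continuous.
\end{theorem}

We now assume $\bf(F_1)$, $\bf(F_2)$ and drop $\bf(H)$. Let $z_-,z_0,z_+$ be the inverses of $f$ on $[s_*,m]$, $[m,M]$, $[M,s^*]$. All three are defined on $[f(m),f(M)]$.

\begin{definition}
A number $\bar u$ is \emph{resonant} for $f$ if there are $\theta_-,\theta_0,\theta_+>0$ with sum $1$ and a nonempty open interval $J\subset(f(m),f(M))$ such that
\begin{equation}\label{res}
\theta_-z_-(k)+\theta_0z_0(k)+\theta_+z_+(k)=\bar u\quad\text{for all }k\in J.
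\end{equation}
\end{definition}

\begin{theorem}\label{thm:nec}
Assume $\bf(F_1)$, $\bf(F_2)$, and suppose that the solution of $(P)$ does not converge. Then there is $s_0\in\R$ with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The mean $\bar u$ is resonant, and the weights $\theta_-,\theta_0,\theta_+$ are the fractions of $\Omega$ on which $u_0<s_0$, $u_0=s_0$ and $u_0>s_0$.
\item $\displaystyle\int_{\{u_0<s_0\}}\big|\log|u_0-s_0|\big|\,dx=\int_{\{u_0>s_0\}}\big|\log|u_0-s_0|\big|\,dx=\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:suff}
Assume $\bf(F_1)$, $\bf(F_2)$, and let $\bar u$ be resonant. Then there is $u_0\in L^\infty(\Omega)$ with mean $\bar u$ whose solution does not converge and which satisfies, with $s_0$ as in Theorem \ref{thm:nec},
\begin{equation}\label{weak}
|\{x:0<|u_0(x)-s_0|\le r\}|\le\frac{C}{\log(1/r)}\quad\text{for }0<r<\tfrac12 .
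\end{equation}
\end{theorem}

\begin{corollary}\label{cor:bistable}
Assume $\bf(F_1)$, $\bf(F_2)$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item All solutions with mean $\bar u$ converge if and only if $\bar u$ is not resonant.
\item The solution converges provided that, for each $s$ with $|\{u_0=s\}|>0$, the function $\log|u_0-s|$ is integrable on at least one of the sets $\{u_0<s\}$ and $\{u_0>s\}$.
\end{enumerate}
\end{corollary}

The condition in (ii) holds under $\bf(H)$ and for data with finitely many values. By \eqref{weak}, it cannot be weakened to the integrability of $|\log|u_0-s||^p$ for all $p<1$.

\begin{remark}
In the example of Theorem \ref{thm:counter}, $u_0$ has jumps and the density of its distribution is unbounded. We do not decide whether a bounded density forces convergence for every smooth $f$ satisfying $\bf(F_3)$.
\end{remark}

The proof in \cite{HMNW} uses the fact that nearby values separate while they are in $(m,M)$, and that they cannot come back once they have left this interval. The second property is lost in the multi-stable case. Values can cross an intermediate critical point, be compressed on its stable side, and return. Under $\bf(F_4)$, mass conservation forces a second group of values to approach the same critical point from the other side. Concavity then shows that the first group is not compressed relative to its distance from the second. If two critical points have the same value, the second group can be at the other one, and this leads to Theorem \ref{thm:counter}.

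The bistable results rest on a comparison principle for the two gaps between the three phases. In both constructions the oscillation is driven by ever smaller masses leaving an unstable point, a mechanism due to Park and Pego \cite{PP}.

Section \ref{sec:prelim} collects preliminary facts. Theorem \ref{thm:multi} is proved in Section \ref{sec:multi}, Theorem \ref{thm:counter} in Section \ref{sec:counter}, and Theorems \ref{thm:nec} and \ref{thm:suff} in Section \ref{sec:bistable}.

\section{Preliminaries}\label{sec:prelim}

We assume $\bf(F_3)$ throughout. Let $\mu(A):=|\{u_0\in A\}|/|\Omega|$ be the distribution of $u_0$. Every compactly supported probability measure on $\R$ arises in this way, and $\bf(H)$ says that $\mu$ has no atom. We use the following facts from \cite[Theorem 1.4, Lemmas 2.4, 2.5 and 4.1, Corollary 2.6]{HMNW}.

\begin{proposition}\label{prop:basic}
Let $u_0$ take its values in an invariant interval $[\alpha,\beta]$. Then $(P)$ has a unique solution $u\in C^1([0,\infty);L^\infty(\Omega))$. Put $\lambda(t):=\langle f(u(t))\rangle$ and, for $s\in[\alpha,\beta]$, let $Y(t;s)$ solve
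\[
\dot Y=f(Y)-\lambda(t),\qquad Y(0;s)=s.
\]
Then $Y(t;s)\in[\alpha,\beta]$, $Y$ is strictly increasing in $s$, and $u(x,t)=Y(t;u_0(x))$. Moreover $\langle u(t)\rangle=\bar u$ and $\frac{d}{dt}\langle F(u)\rangle=\langle u_t^2\rangle$.
\end{proposition}

The divided difference $f[x,y]:=\int_0^1f'(x+\tau(y-x))\,d\tau$ is continuous in $(x,y)$, and
\begin{equation}\label{logdist}
\frac{d}{dt}\log|Y(t;s')-Y(t;s)|=f[Y(t;s),Y(t;s')]\qquad(s\neq s').
\end{equation}
Since $f(\beta)\le\lambda\le f(\alpha)$, comparison with the constant $c$ gives
\begin{equation}\label{oneway}
\begin{aligned}
f(c)=f(\alpha)&\ \Longrightarrow\ \{s:Y(t;s)\ge c\}\text{ is nondecreasing in }t,\\
f(c)=f(\beta)&\ \Longrightarrow\ \{s:Y(t;s)\le c\}\text{ is nondecreasing in }t.
\end{aligned}
\end{equation}
The same holds with strict inequalities in the sets. We write $\lambda_-:=\liminf_{t\to\infty}\lambda(t)$ and $\lambda_+:=\limsup_{t\to\infty}\lambda(t)$.

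\begin{lemma}\label{lem:prelim}
\begin{enumerate}[label=\emph{(\roman*)}]
\item We have $\dot\lambda(t)\to0$. There is a set $G$ with $\mu(G)=1$ such that $\dot Y(t;s)\to0$ for all $s\in G$.
\item The solution converges if and only if $\lambda_-=\lambda_+$. In that case it converges a.e.\ to a stationary step function.
\item If $\lambda_-<\lambda_+$, then at some time $t_0$ the values of $u$ lie in an invariant interval $[\alpha',\beta']$ such that $f(\alpha')$ and $f(\beta')$ are critical values. Under $\bf(F_1)$, $\bf(F_2)$ we can take $[\alpha',\beta']=[s_*,s^*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integral $\int_0^\infty\!\int\dot Y^2\,d\mu\,dt=\int_0^\infty\langle u_t^2\rangle\,dt$ is finite. Since $\dot\lambda=\langle f'(u)u_t\rangle$ is bounded, $\dot Y$ is uniformly Lipschitz in $t$. Hence $\dot Y(t;s)\to0$ for $\mu$-a.e.\ $s$, and then $\dot\lambda\to0$.

(ii) If $\lambda\to k$ and $s\in G$, the limit points of $Y(t;s)$ form an interval contained in the finite set $f^{-1}(k)\cap[\alpha,\beta]$. So $Y(t;s)$ converges. The converse is clear.

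(iii) Let $k\in(\lambda_-,\lambda_+)$, and take $t_i\to\infty$ with $\lambda(t_i)=k$. If $f=k$ has only one root in $[\alpha,\beta]$, then $u(t_i)$ tends to this root, and so $k=f(\bar u)$. Thus every other $k\in(\lambda_-,\lambda_+)$ has at least two roots.

Let $K_-$ and $K_+$ be the least and the largest critical value of $f$ on $[\alpha,\beta]$. The function $f$ is strictly monotone on each component of $\{f>K_+\}\cap[\alpha,\beta]$, and this set does not contain $\beta$. It is therefore an interval $[\alpha,\alpha')$, possibly empty, with $f(\alpha')=K_+$. Likewise $\{f<K_-\}\cap[\alpha,\beta]=(\beta',\beta]$ with $f(\beta')=K_-$. It follows that $[\lambda_-,\lambda_+]\subset[K_-,K_+]$ and that $[\alpha',\beta']$ is invariant.

As $\dot\lambda\to0$, there are arbitrarily long time intervals on which $\lambda$ stays in a fixed compact subset of $(K_-,K_+)$. On them, for some $\gamma>0$, we have $\dot Y\ge\gamma$ where $Y\le\alpha'$ and $\dot Y\le-\gamma$ where $Y\ge\beta'$. This gives $t_0$. In the bistable case, start with $[\alpha,\beta]\supset[s_*,s^*]$.
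\end{proof}

By \eqref{logdist}, the map $s\mapsto Y(t_0;s)$ is bi-Lipschitz. Replacing $u_0$ by $u(t_0)$ therefore affects neither $\bf(H)$ nor the conclusions of Theorem \ref{thm:nec}.

\section{Proof of Theorem \ref{thm:multi}}\label{sec:multi}

In this section we assume $\bf(F_3)$, $\bf(F_4)$, $\bf(H)$ and, for a contradiction, $\lambda_-<\lambda_+$. By Lemma \ref{lem:prelim}\,(iii) we may suppose that $f(\alpha)$ and $f(\beta)$ are critical values.

Let $c_1<\dots<c_{n-1}$ be the critical points in $(\alpha,\beta)$, and put $c_0:=\alpha$, $c_n:=\beta$. Each critical point $c_j$ is either intermediate or a global extremum of $f$ on $[\alpha,\beta]$. In both cases it is a local extremum. Let $L_j:=[c_{j-1},c_j]$, and let $z_j$ be the inverse of $f$ on $L_j$. We call $k$ \emph{regular} if it differs from $f(c_0),\dots,f(c_n)$. We call a sequence $t_i\to\infty$ \emph{regular} if $\lambda(t_i)$ tends to a regular number.

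\subsection{The phase fractions}

The functionals in the next proof are those used in \cite{AB,NP,BS} together with the nondegeneracy condition. Here we use their singularity at a critical value instead.

\begin{lemma}\label{lem:fractions}
For $1\le j\le n-1$ there is a number $p_j$ such that $\mu\{s:Y(t_i;s)>c_j\}\to p_j$ along every regular sequence.
\end{lemma}

\begin{proof}
If $f(c_j)$ equals $f(\alpha)$ or $f(\beta)$, this follows from \eqref{oneway}. Otherwise $c_j$ is intermediate. We treat a local maximum, the other case being symmetric.

Let $\phi$ be Lipschitz and $\Phi(y):=\int_\alpha^y\phi(f(z))\,dz$. Since $\langle u_t\rangle=0$,
\[
\Big|\frac{d}{dt}\langle\Phi(u)\rangle\Big|=\big|\big\langle(\phi(f(u))-\phi(\lambda))\,u_t\big\rangle\big|\le\operatorname{Lip}(\phi)\,\langle u_t^2\rangle .
\]
Hence the quantity
\[
\langle\Phi(u(t))\rangle=\int_\alpha^\beta\phi(f(z))\,\mu\{s:Y(t;s)>z\}\,dz
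\]
has a limit as $t\to\infty$.

Take two regular sequences. By Helly's theorem we may assume that the functions $z\mapsto\mu\{s:Y(t;s)>z\}$ converge pointwise along them, to $V$ and $\tilde V$. By Lemma \ref{lem:prelim}\,(i) and regularity, $V$ and $\tilde V$ are constant near $c_j$. We have
\[
\int_\alpha^\beta\phi(f(z))\,(V-\tilde V)(z)\,dz=0
\]
for all Lipschitz $\phi$, hence for all bounded Borel $\phi$.

Let $\phi$ be the characteristic function of $(f(c_j)-\delta,f(c_j))$, with $\delta$ small. A neighborhood of $c_j$ contributes $(V-\tilde V)(c_j)\,\ell(\delta)$ to the integral, where $\ell(\delta)/\delta\to\infty$ as $\delta\to0$ because $f'(c_j)=0$. By $\bf(F_4)$, the other critical points at this level are local minima, and they contribute nothing. The noncritical points at this level contribute $O(\delta)$. Thus $V(c_j)=\tilde V(c_j)$.
\end{proof}

Put $p_0:=1$, $p_n:=0$ and $\theta_j:=p_{j-1}-p_j$. Define
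\[
I_j:=\{s\in G:\ p_j<\mu((s,\infty))<p_{j-1}\}.
\]
Since $\mu$ has no atom, $\mu(I_j)=\theta_j$.

\begin{lemma}\label{lem:track}
If $\theta_j>0$, then $[\lambda_-,\lambda_+]\subset f(L_j)$ and, for $s\in I_j$,
\begin{equation}\label{track}
t_i\to\infty,\ \ \lambda(t_i)\to k\quad\Longrightarrow\quad Y(t_i;s)\to z_j(k).
\end{equation}
Consequently
\begin{equation}\label{relation}
\sum_{\theta_j>0}\theta_jz_j(k)=\bar u\quad\text{for all }k\in[\lambda_-,\lambda_+].
\end{equation}
\end{lemma}

\begin{proof}
Let $s\in I_j$. By Lemma \ref{lem:fractions} and the monotonicity of $Y$ in $s$, along any regular sequence we have $Y(t_i;s)\in L_j$ for large $i$. The limit points of $Y(t;s)$ thus form an interval which meets $L_j$. If this interval were not contained in $L_j$, it would contain a point $y\notin L_j$ with $f(y)$ regular. A sequence with $Y(t_i;s)\to y$ would then be regular, because $f(Y)-\lambda\to0$. This is a contradiction. So all limit points lie in $L_j$, which gives \eqref{track}. Every $k\in[\lambda_-,\lambda_+]$ is a limit point of $\lambda$, and \eqref{relation} follows from mass conservation.
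\end{proof}

\subsection{Proof of Theorem \ref{thm:multi}}

\begin{proof}[\bf Proof of Theorem \ref{thm:multi}]
By \eqref{relation}, there is $j$ with $\theta_j>0$ such that $f$ increases on $L_j$. Since $f$ decreases on $L_1$ and $L_n$, we have $1<j<n$. Write $L_j=[m,M]$. Choose $s_1<s_2$ in $I_j$, and put $y_1:=Y(t;s_1)$, $y_2:=Y(t;s_2)$. By \eqref{track}, $y_2-y_1\to0$.

We call $M$ \emph{active} if $\lambda_+=f(M)<f(\alpha)$, and $m$ \emph{active} if $\lambda_-=f(m)>f(\beta)$. If $M$ is not active, then $y_2<M$ for large $t$. This follows from \eqref{track} when $\lambda_+<f(M)$, and from \eqref{oneway} and \eqref{track} when $f(M)=f(\alpha)$. Likewise, if $m$ is not active, then $y_1>m$ for large $t$.

Suppose that $M$ is active. We claim that $\theta_{j+1}>0$. Differentiating \eqref{relation} gives
\[
\sum_{\theta_i>0}\frac{\theta_i}{f'(z_i(k))}=0\quad\text{for regular }k\in(\lambda_-,\lambda_+).
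\]
As $k\uparrow f(M)$, the $j$-th term tends to $+\infty$. A term with $i\ne j,j+1$ stays bounded, since otherwise $z_i(f(M))$ would be a second local maximum with value $f(M)$. This proves the claim.

In this case we put $w_+:=Y(t;s_+)$ with $s_+\in I_{j+1}$, so that $w_+>y_2$. We also choose a smooth function $\chi_+$ equal to $1$ on $[M-\delta,\infty)$ and to $0$ on $(-\infty,M-2\delta]$. By \eqref{track} we can fix $\delta<(M-m)/4$ so that, for large $t$, the inequality $y_1\ge M-\delta$ places $y_1,y_2,w_+$ in an interval on which $f$ is concave. If $m$ is active, we define $w_-<y_1$ and a cutoff $\chi_-$ near $m$ symmetrically. Set
\[
W(t):=\log(y_2-y_1)-\chi_+(y_1)\log(w_+-y_1)-\chi_-(y_1)\log(y_2-w_-),
\]
omitting the term of any end which is not active.

We show that $\dot W\ge0$ for large $t$, using \eqref{logdist}. There are three cases.
\begin{itemize}
\item If $M$ is active and $y_1\ge M-\delta$, then $\dot W=f[y_1,y_2]-f[y_1,w_+]\ge0$ by concavity. If $m$ is active and $y_1\le m+\delta$, then $\dot W=f[y_1,y_2]-f[w_-,y_2]\ge0$ by convexity.
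\item If $M$ is active and $M-2\delta\le y_1\le M-\delta$, then $f[y_1,y_2]$ and $w_+-y_1$ are bounded below by a positive constant. Since $\dot y_1,\dot w_+\to0$, the derivative of the cutoff term tends to $0$ along such times. So $\dot W>0$. The same holds near an active $m$.
\item At all other large times $m\le y_1<y_2\le M$, and $\dot W=f[y_1,y_2]\ge0$.
\end{itemize}
On the other hand, along a regular sequence $w_+-y_1$ and $y_2-w_-$ have positive limits, while $y_2-y_1\to0$. So $W\to-\infty$ along this sequence, a contradiction.

Hence $\lambda_-=\lambda_+$, and by Lemma \ref{lem:prelim}\,(ii) the solution converges a.e.\ and boundedly to a stationary step function $\varphi$. Suppose that $\varphi=z$ on a set of positive measure, with $f'(z)>0$. By $\bf(H)$, two distinct trajectories $Y(t;s)$ tend to $z$. By \eqref{logdist} their distance is eventually increasing, which is impossible.
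\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

In the example, two groups of values lie near two local maxima of $f$ of equal height. Small packets leave an unstable point, alternately to the right and to the left. They make the solution alternate between a state in which both groups contract and a distant state in which one group expands. The visits to the first state are long enough to outweigh the expansion.

\subsection{The nonlinearity and the initial data}

Fix a smooth nondecreasing function $\psi$ which vanishes exactly on $(-\infty,\frac18]$ and satisfies $\psi(\vartheta)\le\vartheta/4$ on $[0,\frac13]$. For $|\vartheta|\le\frac13$ put
\[
A(\vartheta):=-\tfrac12(\vartheta+\vartheta^2)-\psi(\vartheta).
\]
Then $A'<0$, the range of $A$ contains $[-\frac29,\frac19]$, and $|A(\vartheta)|<|\vartheta|$ for $\vartheta\ne0$. Define $g$ by $g(A(\vartheta))=-\vartheta^2$. This function is smooth, its only critical point is a nondegenerate maximum at $0$, and $g(a)\le-a^2$. Let $f\in C^\infty(\R)$ satisfy
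\[
f(y)=\begin{cases}
-(y+4)&y\le-3,\\
y&-1\le y\le1,\\
-(y-4)&3\le y\le5,\\
g(y-7)&-\frac29\le y-7\le\frac19,\\
-(y-10)^2&y\ge9.
\end{cases}
\]
In each of the four remaining intervals we give $f$ exactly one critical point, which is nondegenerate, and we make these four critical values distinct. One is larger than $1$ and three are smaller than $-1$. Thus $f$ is $4$-stable, $|f(y)|\ge1$ for $1\le|y|\le3$, and $f(7)=f(10)=0$ is the only coincidence of critical values. Let $L$ be a Lipschitz constant of $f$ on an invariant interval containing $[-6,12]$.

The data depend on a small $\e>0$, a length $w_0\in(0,\e]$, times $0=T_0<T_1<\cdots$ with $T_n\ge T_{n-1}+2$, and a parameter $\sigma\in[-\frac12,\frac12]$. The measure $\mu$ is a sum of uniform measures on the following intervals.
\begin{itemize}
\item Four \emph{clusters}, of length $w_0$, with left ends $7$, $10$, $4+c_*$, $-4+c_*$ and masses $\frac12$, $\frac14$, $\frac18-\frac{2\e}3$, $\frac18-\frac\e3$.
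\item For each $n\ge1$, the $n$-th \emph{packet} $\sigma+(-1)^{n+1}e^{-T_n}[1,2]$, of mass $\e_n:=2^{-n}\e$.
\end{itemize}
The number $c_*=O(\e)$ is chosen so that $\bar u=6$. The measure $\mu$ is absolutely continuous. A change of $\sigma$ adds constants to $u_0$ on fixed subsets of $\Omega$, so $u_0$ depends continuously on $\sigma$ in $L^\infty(\Omega)$. We put
\[
a:=Y(t;7)-7,\quad b:=Y(t;10)-10,\quad c:=Y(t;4+c_*)-4,\quad \xi:=Y(t;\sigma).
\]
Let $w(t)$ be the largest length of the images of the four clusters under $Y(t;\cdot)$. By \eqref{logdist}, $w(t')\le e^{L(t'-t)}w(t)$ for $t'\ge t$.

\subsection{Confinement and intermediate states}

Let $\mathcal B:=[-\frac29,\frac19]\times[-\frac12,\frac12]^2$.

\begin{lemma}\label{lem:confine}
There is $\bar\e\in(0,\frac12)$, depending only on $f$, such that if $\e\le\bar\e$ and $w\le\bar\e$ on $[0,t]$, then on $[0,t]$
\begin{equation}\label{confine}
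(a,b,c)\in\mathcal B,\quad a\le b,\quad Y(\cdot\,;-4+c_*)=-4+c,\quad |\lambda|\le\tfrac1{10}.
\end{equation}
\end{lemma}

\begin{proof}
As long as $(a,b,c)\in\mathcal B$, we have
\[
\dot a=g(a)-\lambda\le-a^2-\lambda,\qquad\dot b=-b^2-\lambda,\qquad\dot c=-c-\lambda.
\]
Since $a(0)=b(0)=0$, this gives $a\le b$. It also gives the third assertion in \eqref{confine}. Put
\[
\mathcal F(a,b,c):=\tfrac12\int_0^ag-\tfrac1{12}b^3-\tfrac18c^2.
\]
Then $\langle F(u)\rangle$ equals a constant plus $\mathcal F(a,b,c)+O(\bar\e)$. Mass conservation and the monotonicity of $\langle F(u)\rangle$ yield
\[
\tfrac12a+\tfrac14b+\tfrac14c=O(\bar\e),\qquad\mathcal F(a,b,c)\ge-C\bar\e.
\]

We claim that a point of $\mathcal B$ with $a\le b$, $\frac12a+\frac14b+\frac14c=0$ and $\mathcal F\ge0$ lies on the arc
\[
\Gamma:=\{(A(\vartheta),\vartheta,\vartheta^2):0\le\vartheta\le\tfrac18\}.
\]
If $a>0$, then $b>0$ and $\mathcal F<0$. So $a=A(\vartheta)$ with $\vartheta\ge0$, and by the linear constraint
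\[
\mathcal F=\tfrac12\Big(\int_0^ag+\vartheta^2a\Big)+\tfrac14\Big(\vartheta^2b-\frac{b^3}3\Big)+\tfrac14\Big(\vartheta^2c-\frac{c^2}2\Big).
\]
We have $b\ge a\ge-\vartheta$. In this range the right-hand side, as a function of $(b,c)$, attains its maximum only at $(\vartheta,\vartheta^2)$. The maximum value $\Theta(\vartheta)$ satisfies $\Theta(0)=0$ and
\[
\Theta'(\vartheta)=2\vartheta\big(\tfrac12A(\vartheta)+\tfrac14\vartheta+\tfrac14\vartheta^2\big)=-\vartheta\psi(\vartheta).
\]
So $\Theta\le0$, with equality only for $\vartheta\le\frac18$. This proves the claim.

By compactness, $(a,b,c)$ stays as close to $\Gamma$ as we wish if $\bar\e$ is small. Since $\Gamma$ lies in the interior of $\mathcal B$, the trajectory cannot leave $\mathcal B$. Finally $\lambda=\frac12g(a)-\frac14b^2-\frac14c+O(\bar\e)$, and the main term lies in $[-\frac1{64},0]$ on $\Gamma$.
\end{proof}

We now fix $\e\le\bar\e$, small enough for the next proof. We say that the solution is \emph{in the state $(n,\delta)$} at a given time if \eqref{confine} holds, $|\xi|\le\frac12$, $w\le\delta$, and the image of the $i$-th packet lies within $\delta$ of $4(-1)^{i+1}+c$ for $i<n$ and within $\delta$ of $\xi$ for $i\ge n$.

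\begin{lemma}\label{lem:state}
For each $n\ge1$ there are $S_n\ge1$, $\delta_n\in(0,\bar\e]$ and $\gamma_n>0$, independent of $w_0$, $\sigma$ and $(T_i)$, with the following property. Suppose that the solution is in the state $(n,\delta_n)$ throughout $[t-S_n,t+S_n]$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $n$ is odd, then $\lambda(t)>-\frac1{128}$, and $f'\le-\gamma_n$ on the images at time $t$ of the four clusters.
\item If $n$ is even, then $\lambda<-\frac1{64}$ somewhere in $[t-S_n,t+S_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_+$ and $\eta_-$ be the total masses of the odd and of the even packets with index at least $n$. Then $\eta_++\eta_-=2\e_n$ and $\eta_+-\eta_-=\frac23(-1)^{n+1}\e_n$. The limit $\delta=0$ corresponds to solutions of $(P)$ with mean $6$ which take the five values
\[
7+a,\quad10+b,\quad4+c,\quad-4+c,\quad\xi
\]
with masses $\frac12$, $\frac14$, $\frac18-\eta_+$, $\frac18-\eta_-$, $\eta_++\eta_-$. They lie in the compact region given by $(a,b,c)\in\mathcal B$, $a\le b$ and $|\xi|\le\frac12$.

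We determine the stationary solutions of this form. They satisfy $\lambda=g(a)=-b^2=-c=\xi=-\vartheta^2$ for some $\vartheta\in[0,\frac13]$. Thus $a=A(\pm\vartheta)$, and $b=\vartheta$ because $a\le b$ and $|a|<\vartheta$ when $\vartheta>0$. The condition on the mean reads
\begin{equation}\label{stationary}
\tfrac12a+\tfrac14\vartheta+\tfrac14\vartheta^2=\e_n\big(\tfrac83(-1)^{n+1}+4\vartheta^2\big).
\end{equation}
The left-hand side equals $-\psi(\vartheta)/2$ if $a=A(\vartheta)$, and $\vartheta/2$ if $a=A(-\vartheta)$.

If $n$ is even, the right-hand side of \eqref{stationary} is negative. Then $\psi(\vartheta)>0$, so every stationary solution has $\lambda<-\frac1{64}$. If $n$ is odd, the right-hand side is positive, so $a=A(-\vartheta)$. For small $\e$, equation \eqref{stationary} then has exactly one root in $[0,\frac13]$, and this root lies in $(0,\frac1{12})$. The resulting stationary solution has $\lambda>-\frac1{128}$ and $a,b>0$. We choose $\gamma_n>0$ so that $f'\le-2\gamma_n$ at its first four values.

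Suppose that the lemma fails for some $n$. Take counterexamples with $S_n\to\infty$ and $\delta_n\to0$, and translate $t$ to $0$. By the Arzel\`a--Ascoli theorem, a subsequence of $(a,b,c,\xi,\lambda)$ converges locally uniformly to a five-valued solution which is defined for all $t\in\R$ and stays in the above region. As $\frac d{dt}\langle F(u)\rangle=\langle u_t^2\rangle$, its limit points as $t\to\pm\infty$ are stationary.

If $n$ is even, this solution has $\lambda\ge-\frac1{64}$ at all times. So do its limit points, which is impossible. If $n$ is odd, both limits are the unique stationary solution. Then $\langle F(u)\rangle$ is constant and the solution is that stationary solution. Hence (i) holds far along the subsequence, again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\begin{proof}[\bf Proof of Theorem \ref{thm:counter}]
Let $\tau\in[0,\infty]$ be the first time at which $|\xi|=\frac12$.

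\emph{Step 1: the packets.} Consider times $t\le\tau$ up to which $w\le\bar\e$, so that \eqref{confine} holds. While a point of the $i$-th packet stays in $[-1,1]$, its distance from $\xi$ lies between $e^{t-T_i}$ and $2e^{t-T_i}$. It therefore leaves $[-1,1]$ by the time $T_i+1$, to the right if $i$ is odd and to the left if $i$ is even. Since $|f|\ge1$ for $1\le|y|\le3$ and $|\lambda|\le\frac1{10}$, it enters $\{3\le|y|\le5\}$ within three more units of time and stays there. From then on its distance from $4(-1)^{i+1}+c$ decays like $e^{-t}$.

Put $K_n:=\log(C/\delta_n)$ with a large absolute constant $C$. It follows that, for such times, all conditions of the state $(n,\delta_n)$ except possibly $w\le\delta_n$ hold when
\begin{equation}\label{window}
T_{n-1}+K_n\le t\le T_n-K_n.
\end{equation}

\emph{Step 2: the choice of $w_0$ and $(T_n)$.} For odd $n$ put $r_n:=\frac12\delta_ne^{-L(K_n+2S_n)}$, and take $w_0:=\min\{\e,r_1\}$. Write
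\[
T_n=T_{n-1}+2K_n+2S_n+R_n.
\]
For even $n$ take $R_n=0$. For odd $n$ take $R_n>0$ so large that
\begin{equation}\label{choice}
\delta_ne^{-\gamma_nR_n}\,e^{L(K_n+2K_{n+1}+2S_{n+1})}\le\min\{\tfrac12\delta_{n+1},\,r_{n+2}\}.
\end{equation}
None of these choices depends on $\sigma$. We claim that, for every odd $n$ and for times not exceeding $\tau$,
\begin{equation}\label{widths}
w(T_{n-1})\le r_n,\qquad
w\le\begin{cases}\frac12\delta_n&\text{on }[T_{n-1},T_n-K_n],\\[2pt]
\frac12\delta_{n+1}&\text{on }[T_n-K_n,T_{n+1}].\end{cases}
\end{equation}

We argue by induction, assuming \eqref{widths} for the smaller odd indices and $w(T_{n-1})\le r_n$. Put $t_1:=T_{n-1}+K_n$. Then $w\le\frac12\delta_n$ on $[T_{n-1},t_1+2S_n]$, and $w(t_1+S_n)\le\frac12\delta_ne^{-LS_n}$. Let $t_1+2S_n\le t\le\min\{\tau,T_n-K_n\}$, and suppose that $w\le\delta_n$ on $[t_1,t]$. By Step 1, Lemma \ref{lem:state}\,(i) applies at each time in $[t_1+S_n,t-S_n]$. Therefore
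\[
w(t)\le w(t_1+S_n)\,e^{-\gamma_n(t-t_1-2S_n)}\,e^{LS_n}\le\tfrac12\delta_ne^{-\gamma_n(t-t_1-2S_n)}.
\]
By continuity this bound persists up to $\min\{\tau,T_n-K_n\}$. At time $T_n-K_n$ it gives $w\le\delta_ne^{-\gamma_nR_n}$. The interval $[T_n-K_n,T_{n+1}]$ has length $K_n+2K_{n+1}+2S_{n+1}$. So \eqref{choice} yields the rest of \eqref{widths}, as well as $w(T_{n+1})\le r_{n+2}$.

\emph{Step 3: the choice of $\sigma$.} By \eqref{widths} and Lemma \ref{lem:confine}, $|\lambda|\le\frac1{10}$ up to the time $\tau$, for every $\sigma$. If $\tau<\infty$, then $\dot\xi(\tau)=\xi(\tau)-\lambda(\tau)$ has the sign of $\xi(\tau)$. By continuous dependence, the two sets
\[
\{\sigma:\tau<\infty,\ \xi(\tau)=\pm\tfrac12\}
\]
are relatively open in $[-\frac12,\frac12]$. They are disjoint and contain $\pm\frac12$ respectively. Hence $\tau=\infty$ for some $\sigma$.

For this $\sigma$ and every $n$, the solution is in the state $(n,\delta_n)$ on the interval \eqref{window}, whose length is at least $2S_n$. Lemma \ref{lem:state} gives $\lambda_-\le-\frac1{64}$ and $\lambda_+\ge-\frac1{128}$. The solution does not converge.
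\end{proof}

\section{Proof of Theorems \ref{thm:nec} and \ref{thm:suff}}\label{sec:bistable}

In this section we assume $\bf(F_1)$, $\bf(F_2)$. We put $\hat p:=z_0-z_-$ and $\hat q:=z_+-z_0$. On $(f(m),f(M))$ these functions are positive and $\hat p'>0>\hat q'$.

\subsection{A comparison principle for the gaps}

Suppose that \eqref{res} holds on $J$, with $\theta_\pm\ge0$ and $\theta_0>0$ of sum $1$. Suppose also that $u_0$ has mean $\bar u$ and that, for some $s_-<s_0<s_+$,
\[
\mu([s_-,s_0))=\theta_-,\qquad\mu(\{s_0\})=\theta_0,\qquad\mu((s_0,s_+])=\theta_+.
\]
For $j\in\{-,0,+\}$ put $y_j:=Y(t;s_j)$, and let $p:=y_0-y_-$ and $q:=y_+-y_0$. Define $h(t;s)\in[0,1)$ and $\eta_\pm(t)\in[0,\theta_\pm]$ by
\[
h:=\begin{cases}(Y(t;s)-y_-)/p&s_-\le s<s_0,\\ (y_+-Y(t;s))/q&s_0<s\le s_+,\end{cases}
\qquad
\eta_\pm:=\int_{\{\pm(s-s_0)>0\}}h\,d\mu.
\]
The numbers $\eta_\pm$ measure the mass which has not yet reached the outer phases. Mass conservation and \eqref{res} take the form
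\begin{equation}\label{mass}
y_0=\bar u+(\theta_--\eta_-)p-(\theta_+-\eta_+)q,\qquad z_0=\bar u+\theta_-\hat p-\theta_+\hat q\ \text{ on }J.
\end{equation}

Fix $k_0\in J$ and a small $\delta>0$. We say that the solution is \emph{in $\mathcal U$} when $|y_j-z_j(k_0)|<\delta$ for all three $j$. There we define $\kappa_1,\kappa_2\in J$ by $p=\hat p(\kappa_1)$ and $q=\hat q(\kappa_2)$, and we set
\[
\kl:=\min\{\kappa_1,\kappa_2\},\quad\ku:=\max\{\kappa_1,\kappa_2\},\quad D(t,k):=\eta_+(t)\hat q(k)-\eta_-(t)\hat p(k).
\]

\begin{lemma}\label{lem:comparison}
There are $\delta,\gamma,C>0$, depending only on $f$, $J$ and $k_0$, such that the following hold while the solution is in $\mathcal U$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For a.e.\ $t$ there are $\sigma_1,\sigma_2\in[1/C,C]$ such that
\[
\dot{\kl}\ge\sigma_1D(t,\kl),\qquad\dot{\ku}\le\sigma_2D(t,\ku).
\]
\item $\dot h\le-\gamma h(1-h)$ for every $s\in[s_-,s_+]\setminus\{s_0\}$.
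\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k:=\kl(t)$ and $\xi:=y_0-z_0(k)$. Then $p\ge\hat p(k)$ and $q\le\hat q(k)$. By \eqref{mass},
\[
\xi=D(t,k)+(\theta_--\eta_-)(p-\hat p(k))+(\theta_+-\eta_+)(\hat q(k)-q)\ge D(t,k).
\]
If $k=\kappa_1$, then $y_-=z_-(k)+\xi$. Since $f(z_0(k))=f(z_-(k))$,
\[
\hat p'(k)\dot\kappa_1=f(y_0)-f(y_-)=\xi\,\big(f[z_0(k),y_0]-f[z_-(k),y_-]\big).
\]
If $k=\kappa_2$, then $y_+=z_+(k)+\xi$, and
\[
-\hat q'(k)\dot\kappa_2=f(y_0)-f(y_+)=\xi\,\big(f[z_0(k),y_0]-f[z_+(k),y_+]\big).
\]
For small $\delta$, the two brackets, $\hat p'(k)$ and $-\hat q'(k)$ all lie between positive constants. At a.e.\ time, $\dot{\kl}$ equals $\dot\kappa_i$ for an index $i$ with $\kappa_i=\kl$. Thus $\dot{\kl}=\sigma_1\xi\ge\sigma_1D(t,\kl)$. For $k=\ku(t)$ the same identities hold, now with $\xi\le D(t,k)$.

(ii) Let $s_-<s<s_0$ and $x:=Y(t;s)$. By \eqref{logdist},
\[
\frac d{dt}\log\frac h{1-h}=f[y_-,x]-f[x,y_0].
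\]
When $y_-=z_-(k_0)$ and $y_0=z_0(k_0)$, the right-hand side is negative for all $x\in[y_-,y_0]$. Indeed $f(x)<k_0$ in the interior, and at the two ends the expression equals $f'(y_-)$ and $-f'(y_0)$. By compactness it is at most $-\gamma$ in $\mathcal U$ if $\delta$ is small. The case $s_0<s<s_+$ is symmetric, and $h\equiv0$ for $s=s_\pm$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}

\begin{proof}[\bf Proof of Theorem \ref{thm:nec}]
By Lemma \ref{lem:prelim} we have $\lambda_-<\lambda_+$, and we may assume $s_*\le u_0\le s^*$. By \eqref{oneway}, $[s_*,s^*]$ splits into consecutive intervals $I_-,I_0,I_+$. They consist of those $s$ for which $Y(t;s)$ is eventually in $[s_*,m]$, always in $(m,M)$, and eventually in $[M,s^*]$, respectively. We have
\begin{equation}\label{track2}
Y(t;s)-z_j(\lambda(t))\to0\quad\text{for every }s\in I_j.
\end{equation}
To see this, let $t_i\to\infty$ with $\lambda(t_i)\to k$. Since $\dot\lambda\to0$, a subsequence of $Y(t_i+\cdot\,;s)$ converges to an entire solution of $\dot y=f(y)-k$. This solution stays in a compact interval in which $z_j(k)$ is the only equilibrium, so it is identically $z_j(k)$.

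It follows that \eqref{res} holds on $J:=(\lambda_-,\lambda_+)$ with $\theta_j:=\mu(I_j)$. Since $z_\pm$ are decreasing, $\theta_0>0$. The distance between two trajectories starting in $I_0$ is nondecreasing by \eqref{logdist} and tends to $0$ by \eqref{track2}. So, as in \cite[Lemma 6.4]{HMNW}, $I_0$ is a single point $s_0$. We are in the setting of Lemma \ref{lem:comparison}, with $s_-:=s_*$, $s_+:=s^*$ and any $k_0\in J$.

Fix a small $\zeta>0$. There are intervals $[t_i,t_i']$, with $t_i\to\infty$, on which $|\lambda-k_0|\le\zeta$ and such that $\lambda(t_i)=k_0+\zeta$ and $\lambda(t_i')=k_0-\zeta$. By \eqref{track2}, for large $i$ the solution is in $\mathcal U$ on these intervals, and $\kl-\lambda\to0$ uniformly on them. Since $D\ge-C\eta_-$, Lemma \ref{lem:comparison}\,(i) gives
\[
2\zeta-o(1)=\kl(t_i)-\kl(t_i')\le C\int_{t_i}^{t_i'}\eta_-\,dt.
\]
By Lemma \ref{lem:comparison}\,(ii), $\frac d{dt}\log\frac1{1-h}\le-\gamma h$. Hence
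\begin{equation}\label{key}
2\zeta-o(1)\le\frac C\gamma\int_{\{s<s_0\}}\log\frac1{1-h(t_i;s)}\,d\mu(s).
\end{equation}

For each $s<s_0$ the integrand tends to $0$, by \eqref{track2}. Next, either $Y(t_i;s)\le m$, or $Y(t;s)>m$ on all of $[0,t_i]$. In the second case $y_0-Y(t;s)$ is nondecreasing on $[0,t_i]$. In both cases
\[
1-h(t_i;s)=\frac{y_0(t_i)-Y(t_i;s)}{p(t_i)}\ge\frac{\min\{s_0-s,\ y_0(t_i)-m\}}{s^*-s_*},
\]
and $y_0(t_i)-m$ has a positive limit. If $\log(s_0-s)$ were $\mu$-integrable on $\{s<s_0\}$, dominated convergence would contradict \eqref{key}.

The same argument, applied to $\ku$ on intervals where $\lambda$ goes from $k_0-\zeta$ to $k_0+\zeta$, treats $\{s>s_0\}$. This proves (ii). In particular $\theta_\pm>0$, which completes the proof of (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:suff}}

Let \eqref{res} hold with positive weights. Fix $k_0\in J$, and take $\delta$ as in Lemma \ref{lem:comparison}. By \eqref{mass} we can choose $k'<k_0<k''$ in $J$ such that
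\begin{equation}\label{inside}
\kappa_1,\kappa_2\in[k',k'']\text{ and }\eta_\pm\text{ small}\quad\Longrightarrow\quad|y_j-z_j(k_0)|\le\delta/2\ \text{ for all }j.
\end{equation}
The function $R:=\hat p/\hat q$ is strictly increasing, and
\begin{equation}\label{sign}
D(t,k)=\hat q(k)\big(\eta_+(t)-R(k)\eta_-(t)\big).
\end{equation}
Choose $\varrho\in(0,\frac12)$ with $R(k')<(1-\varrho)R(k_0)$ and $(1+\varrho)R(k_0)<R(k'')$. Choose $\ell_0\ge1$ with $e^{-\ell_0}<\frac12\min\{\hat p(k_0),\hat q(k_0)\}$. For $\ell\ge\ell_0$ put
\[
N_-(\ell):=\frac1\ell,\qquad N_+(\ell):=R(k_0)\,\frac{1+\varrho\sin\log\ell}{\ell}.
\]
Both functions decrease to $0$. For small $\e>0$, define $\mu$ by $\mu(\{s_0\})=\theta_0$ and
\[
\mu\{s:0<\pm(s-s_0)\le e^{-\ell}\}=\e N_\pm(\ell)\qquad(\ell\ge\ell_0),
\]
and place the remaining masses $\theta_\pm-\e N_\pm(\ell_0)$ at $s_-:=s_0-\hat p(k_0)$ and $s_+:=s_0+\hat q(k_0)$. The point $s_0=z_0(k_0)+O(\e)$ is chosen so that the mean is $\bar u$.

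Then \eqref{weak} holds, $\eta_\pm\le C\e$ at all times, and $\kappa_1(0)=\kappa_2(0)=k_0$. Let $t^*\in(0,\infty]$ be the exit time from $\mathcal U$. For $t<t^*$ put $B(t):=\int_0^tf'(y_0)\,d\tau$, so that $1/C\le\dot B\le C$.

\begin{lemma}\label{lem:eta}
For $t<t^*$ we have $\eta_\pm(t)=\e N_\pm(B(t))(1+o(1))$, where $o(1)\to0$ as $t\to\infty$, uniformly in $\e$.
\end{lemma}

\begin{proof}
Fix a small $\zeta>0$. Choose $d_\zeta>0$ such that $|f[y_0,y]-f'(y_0)|\le\zeta$ for $|y-y_0|\le d_\zeta$. Let $s=s_0\pm e^{-\ell}$ and $d:=|Y(\cdot\,;s)-y_0|$. In $\mathcal U$ the quantities $d$ and $1-h$ are comparable. By \eqref{logdist},
\[
|\log d(t)+\ell-B(t)|\le\zeta t\quad\text{as long as }d\le d_\zeta\text{ on }[0,t].
\]
Let $t<t^*$ be large in terms of $\zeta$.

If $\ell\ge B(t)+2\zeta t$, then $d\le e^{-\zeta t}$ on $[0,t]$. So $h(t;s)\ge1-Ce^{-\zeta t}$.

If $\ell\le B(t)-3\zeta t$, put $t':=(1-\zeta/C)t$, so that $B(t')\ge B(t)-\zeta t$. Were $d\le d_\zeta$ on $[0,t']$, we would have $\log d(t')\ge\zeta t$, which is false. So $h/(1-h)\le C/d_\zeta$ at some time in $[0,t']$. Lemma \ref{lem:comparison}\,(ii) then gives $h(t;s)\le Cd_\zeta^{-1}e^{-\gamma\zeta t/C}$.

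Integrating in $s$, and recalling that $h=0$ at $s_\pm$, we get
\[
(1-Ce^{-\zeta t})\,N_\pm(B+2\zeta t)\le\frac{\eta_\pm}\e\le N_\pm(B-3\zeta t)+Cd_\zeta^{-1}e^{-\gamma\zeta t/C}.
\]
We have $|\ell N_\pm'(\ell)|\le CN_\pm(\ell)$ and $N_\pm(B(t))\ge1/(Ct)$. Both bounds are therefore $N_\pm(B(t))(1+O(\zeta))$ for large $t$. As $\zeta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:suff}]
By Lemma \ref{lem:eta} there is $T$, independent of $\e$, such that $R(k')<\eta_+/\eta_-<R(k'')$ for $T\le t<t^*$. For $t\le T$ with $t<t^*$, Lemma \ref{lem:comparison}\,(i) and the bound $|D|\le C\e$ give
\[
k_0-C\e T\le\kl\le\ku\le k_0+C\e T.
\]
Fix $\e$ so small that these bounds lie in $(k',k'')$ and \eqref{inside} applies. For $T\le t<t^*$, \eqref{sign} shows that $D(t,k)>0$ if $k\le k'$ and $D(t,k)<0$ if $k\ge k''$. By Lemma \ref{lem:comparison}\,(i), we have $k'\le\kl\le\ku\le k''$ on $[0,t^*)$. Then \eqref{inside} gives $t^*=\infty$.

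Suppose that the solution converges, and let $k:=\lim\lambda(t)$. Each $y_j$ is the value of $u$ on a set of positive measure, so $y_j\to z_j(k)$. Hence $\kl$ and $\ku$ tend to $k$.

Assume first that $k\le k_0$, and consider the time intervals on which
\[
\log B(t)\in2\pi n+[\tfrac\pi6,\tfrac{5\pi}6].
\]
For large $n$, \eqref{sign} and Lemma \ref{lem:eta} give $D(t,\kl)\ge\gamma'\e/B(t)$ on them, with $\gamma'>0$ independent of $n$. Thus $\dot{\kl}\ge\gamma''\e\dot B/B$ with $\gamma''>0$, and $\kl$ increases by at least $2\pi\gamma''\e/3$ on each of these intervals. This contradicts the convergence of $\kl$. If $k>k_0$, the same argument applies to $\ku$ on the intervals where $\sin\log B\le-\frac12$.

So the solution does not converge. Since $s_\pm$ are the extreme values of $u_0$, the point provided by Theorem \ref{thm:nec} is $s_0$.
\end{proof}

\end{document}
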